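\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bfseries A Direct Proof of Local Well-posedness for the Free Boundary Euler--Monge--Amp\`ere Equations}
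\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Luo proved that the free-boundary Euler--Monge--Amp\`ere system is locally well-posed for uniformly convex $C^{2,\alpha}$ domains, $C^{1,\alpha}$ densities exceeding one, and $C^{2,\alpha}$ velocities. Their construction of the force rests on the regularity theory of free boundaries in optimal partial transport. We prove their theorems, under the same hypotheses, without optimal transport. The static problem is solved by the method of continuity, and the Hessian bound comes from a single integration by parts. The force is then a smooth function of the flow map in $C^{2,\alpha}$, so the evolution is an ordinary differential equation. This also gives smoothness in time and continuous dependence with no loss in the H\"older exponent.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

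Let $\delta>0$ be fixed. We consider a fluid with density $\rho$ and velocity $v$, which occupies a bounded domain $\Om_t\subset\R^d$ and is accelerated by a potential $q$:
\begin{subequations}\label{eq:EMA}
\begin{equation}
\begin{cases}
\pd_t\rho+\dv(\rho v)=0,\\
\pd_tv+(v\cdot\nabla)v=\nabla q,\\
\det(I+\delta^2\nabla^2q)=\rho
\end{cases}
\quad\text{in }\Om_t .
\end{equation}
With $n$ the outward unit normal and $V_{\pd\Om_t}$ the normal speed of the boundary, the boundary conditions are
\begin{equation}
V_{\pd\Om_t}=v\cdot n,\qquad q+\frac{\delta^2}{2}|\nabla q|^2=0\quad\text{on }\pd\Om_t .
\end{equation}
\end{subequations}
Only potentials with $I+\delta^2\nabla^2q>0$ on $\bOm_t$ are admitted. This free boundary problem was introduced and solved by {\sc Liu and Luo} \cite{LL26}. The purpose of the present paper is to prove their results by classical means.

\subsection{Geometric Motivation}

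As explained in \cite[\S1.1]{LL26}, the system describes particles that are attracted, with stiffness $\delta^{-2}$, to the nearest configuration of unit density. Put $u=\delta^2q$. The particle at $x$ is then attracted to $x+\nabla u(x)$, and the function
\[
\Phi=u+\tfrac12|\nabla u|^2
\]
is, up to a constant factor, the pressure of the unit-density configuration at that point. The boundary condition says that this pressure vanishes on the free surface.

The proof in \cite{LL26} begins by constructing the nearest configuration. Its shape is unknown, and so its boundary has to be shown to be regular. We stay on the given convex domain instead. There $\Phi$ solves a linear Dirichlet problem, and the convexity of $\Phi$ in $\nabla u$ supplies a boundary term of the right sign for the second derivative estimate.

\subsection{Related Work}

The model without boundary goes back to {\sc Brenier and Loeper} \cite{BL04} and {\sc Loeper} \cite{Loe05}. For the free boundary problem, the only earlier proof that we know of is \cite{LL26}. It obtains the potential from the Wasserstein projection of \cite{DPMSV16}. The regularity of the potential is then deduced from {\sc Figalli}'s theory of partial transport \cite{F10}, interior Monge--Amp\`ere estimates \cite{FJM16}, and the $C^{2,\alpha}$ regularity of free boundaries due to {\sc Chen, Liu and Wang} \cite{CLW24}. The motion is obtained by time discretization and compactness. None of these steps is needed here.

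We do keep three ideas from \cite{LL26}: the pair of linear problems \eqref{eq:D}--\eqref{eq:O}, which gains one derivative; the use of the implicit function theorem for the pulled-back potential; and the $L^2$ estimate for the variation of the force. All three are proved again below.

The method of continuity for oblique Monge--Amp\`ere problems was developed by {\sc Lions, Trudinger and Urbas} \cite{LTU86} and {\sc Urbas} \cite{Urb97,Urb98}. Our barrier for $\Phi$ and the double tangential differentiation of the boundary condition follow Urbas, and our obliqueness estimate is a finite-displacement variant of his. The pointwise second derivative estimates in those papers need more smoothness of the density and of the boundary than we have. For rough data, {\sc Jian and Tu} \cite{JT21a,JT21b} treat linear oblique conditions by blow-up and a Liouville theorem, assuming a tangential quadratic bound when $d\ge3$. We use the same blow-up scheme, but only after the full Hessian has been bounded, when it is elementary.

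Hessian bounds by integration by parts go back to {\sc Ivochkina} \cite{Ivo80}. They were used for complex equations with a once differentiable right-hand side by {\sc He} \cite{He12} and {\sc Chen and He} \cite{CH12}. The truncation argument that we combine with them is that of De Giorgi and {\sc Stampacchia} \cite{Sta65}. A recent pointwise approach to interior estimates with rough data is given in \cite{HLT26}. Finally, treating a Lagrangian fluid equation as an ordinary differential equation is the idea of {\sc Ebin and Marsden} \cite{EM70}.

\subsection{Main Results}

Let $d\ge1$, $0<\alpha<1$ and $\sigma_0>0$. By the \emph{geometry} of a bounded, uniformly convex $C^{2,\alpha}$ domain we mean its diameter, a positive lower bound for its principal curvatures, and the size and $C^{2,\alpha}$ norms of its boundary charts. The following three statements contain Theorems 1.1--1.3 of \cite{LL26}.

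\begin{theorem}[Static problem]\label{thm:static}
Let $\Om\subset\R^d$ be a bounded, uniformly convex $C^{2,\alpha}$ domain, and let $f\in C^{1,\alpha}(\bOm)$ with $f\ge1+\sigma_0$. There is exactly one $u\in C^2(\bOm)$ with $I+\nabla^2u>0$ and
\begin{equation}\label{eq:static}
\det(I+\nabla^2u)=f\quad\text{in }\Om,\qquad u+\tfrac12|\nabla u|^2=0\quad\text{on }\pd\Om .
\end{equation}
It satisfies
\begin{equation}\label{eq:static-bounds}
\norm{u}_{C^{3,\alpha}(\bOm)}\le C_*,\qquad C_*^{-1}I\le I+\nabla^2u\le C_*I,\qquad \pd_nu\ge C_*^{-1}\ \text{ on }\pd\Om,
\end{equation}
with $C_*$ determined by $d$, $\alpha$, $\sigma_0$, $\norm{f}_{C^{1,\alpha}}$ and the geometry of $\Om$.
\end{theorem}

We write $X_t$ for the flow of $v$, with $X_0=\Id$, and $J_Y=\det\nabla Y$ for the Jacobian of a map $Y$.

\begin{theorem}[Local existence]\label{thm:existence}
Let $\Om_0$ be a bounded, uniformly convex $C^{2,\alpha}$ domain, let $\rho_0\in C^{1,\alpha}(\bOm_0)$ with $\rho_0\ge1+\sigma_0$, and let $v_0\in C^{2,\alpha}(\bOm_0;\R^d)$. Then \eqref{eq:EMA} has a classical solution with these data on an interval $[0,T_*]$. Each $X_t$ is a $C^{2,\alpha}$ diffeomorphism of $\bOm_0$ onto the closure of a uniformly convex $C^{2,\alpha}$ domain $\Om_t$, and
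\begin{gather*}
(\rho_t\circ X_t)J_{X_t}=\rho_0,\qquad \rho_t\ge1+\frac{\sigma_0}{2},\qquad I+\delta^2\nabla^2q_t>0,\qquad \pd_nq_t>0\ \text{ on }\pd\Om_t,\\
\norm{\rho_t}_{C^{1,\alpha}(\bOm_t)}+\norm{v_t}_{C^{2,\alpha}(\bOm_t)}+\norm{q_t}_{C^{3,\alpha}(\bOm_t)}\le C_* .
\end{gather*}
Both $X$ and $v\circ X$ belong to $C^\infty([0,T_*];C^{2,\alpha}(\bOm_0))$. The constants $T_*>0$ and $C_*$ depend only on $d$, $\alpha$, $\delta$, $\sigma_0$, the norms of $\rho_0$ and $v_0$, and the geometry of $\Om_0$.
\end{theorem}

To compare different initial domains, fix a bounded, uniformly convex $C^{2,\alpha}$ domain $\Om_*$. Given a $C^{2,\alpha}$ diffeomorphism $Y_0\colon\bOm_*\to\bOm_0$, put
\[
Y_t=X_t\circ Y_0,\qquad \xi=(\rho_0\circ Y_0)J_{Y_0}.
\]
In \cite{LL26}, $Y_0$ is the harmonic extension of a graph parametrization of $\pd\Om_0$ over $\pd\Om_*$. By Schauder's estimate, that map is $C^{2,\alpha}$-close to the identity when $\pd\Om_0$ is $C^{2,\alpha}$-close to $\pd\Om_*$. This is the only property we need, so we allow any $Y_0$ that has it.

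\begin{theorem}[Uniqueness, stability and continuous dependence]\label{thm:stability}
\leavevmode
\begin{enumerate}
\item[(i)] The solution in Theorem~\ref{thm:existence} is unique among classical solutions for which $\Om_t$ is uniformly convex, $\rho_t>1$ on $\bOm_t$, and $t\mapsto X_t$ is a continuous curve of $C^{2,\alpha}$ diffeomorphisms.
\end{enumerate}
There is also $R>0$, depending on $\Om_*$ and $\sigma_0$, with the following property. For each $N$, all data with
\begin{equation}\label{eq:family}
\norm{Y_0-\Id}_{C^{2,\alpha}}\le R/2,\qquad \rho_0\ge1+\sigma_0,\qquad \norm{\rho_0}_{C^{1,\alpha}}+\norm{v_0}_{C^{2,\alpha}}\le N
\end{equation}
have solutions on a common interval $[0,T_*]$, on which the following hold.
\begin{enumerate}
\item[(ii)] For two such solutions, the quantity
\[
\cE(t)=\norm{Y^1_t-Y^2_t}_{L^2(\Om_*)}^2+\norm{v^1_t\circ Y^1_t-v^2_t\circ Y^2_t}_{L^2(\Om_*)}^2
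\]
satisfies, with $C=C(d,\alpha,\delta,\sigma_0,N,\Om_*)$,
\begin{equation}\label{eq:stability}
\cE(t)\le e^{Ct}\Bigl(\sqrt{\cE(0)}+Ct\norm{\xi^1-\xi^2}_{(H^1)'(\Om_*)}\Bigr)^2 .
\end{equation}
Here $(H^1)'$ is the dual of the whole space $H^1(\Om_*)$.
\item[(iii)] If $Y_0$ and $v_0\circ Y_0$ converge in $C^{2,\alpha}(\bOm_*)$ and $\rho_0\circ Y_0$ converges in $C^{1,\alpha}(\bOm_*)$, then, uniformly in time, $Y$, $v\circ Y$ and $(\nabla q)\circ Y$ converge in $C^{2,\alpha}(\bOm_*)$, and $\rho\circ Y$ converges in $C^{1,\alpha}(\bOm_*)$.
\end{enumerate}
\end{theorem}

In \cite{LL26} the flow is $C^{1,1}$ in time with values in $C^{2,\alpha}$, and (iii) is obtained with exponents $\beta<\alpha$.

The main step is Lemma~\ref{lem:key}, which bounds the second derivative along a vector field $V$. We write the twice differentiated equation in divergence form, so that only first derivatives of $f$ and $V$ occur. This is why a $C^{1,\alpha}$ density and a $C^{2,\alpha}$ boundary suffice. The lemma is applied twice, to tangential fields and to constant fields. The only elliptic theory quoted is classical Schauder theory and the theorem of J\"orgens, Calabi and Pogorelov.

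\section{Static Monge--Amp\`ere Problems}\label{sec:static}

We prove a priori estimates for \eqref{eq:static} and then construct the solution. In this section $\Om$ and $f$ are as in Theorem~\ref{thm:static}, and a \emph{solution} is a function $u\in C^2(\bOm)$ that satisfies \eqref{eq:static} and $I+\nabla^2u>0$. Positive constants $c$ and $C$ have the same dependence as $C_*$. Repeated indices are summed, and $(\nabla V)_{ki}=\pd_iV^k$.

\subsection{Preliminaries}

We use the following classical facts, where $0<\gamma<1$.

\begin{enumerate}
\item[(S1)] Let $\pd\Om\in C^{2,\gamma}$. Let $L=a^{ij}\pd_i\pd_j$ with $(a^{ij})\in C^\gamma(\bOm)$ positive definite, and let $\beta\in C^{1,\gamma}(\pd\Om;\R^d)$ with $\beta\cdot n>0$. The maps
\[
w\mapsto(Lw,\,w|_{\pd\Om})\qquad\text{and}\qquad w\mapsto\bigl(Lw,\,(w+\beta\cdot\nabla w)|_{\pd\Om}\bigr)
\]
are isomorphisms of $C^{2,\gamma}(\bOm)$ onto $C^\gamma(\bOm)\times C^{2,\gamma}(\pd\Om)$ and $C^\gamma(\bOm)\times C^{1,\gamma}(\pd\Om)$, respectively \cite[Theorems 6.14, 6.31]{GT01}. By the maximum principle, both are injective on $C^2(\Om)\cap C^1(\bOm)$.
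\item[(S2)] In the same setting, let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$. The $C^{2,\gamma}$ norm of $w$ on $\bOm\cap B_1$ is controlled by the following norms taken within $B_2$: $\sup|w|$, $\norm{Lw}_{C^\gamma}$, and either $\norm{w}_{C^{2,\gamma}(\pd\Om)}$ or $\norm{\beta\cdot\nabla w}_{C^{1,\gamma}(\pd\Om)}$. The constant depends only on $d$, $\gamma$, the ellipticity and obliqueness constants, the norms of the coefficients, and the boundary charts \cite[Corollaries 6.3, 6.7, Lemma 6.29]{GT01}.
\item[(S3)] If $U\in C^2$, $\nabla^2U>0$ and $\det\nabla^2U\in C^{1,\gamma}$ in an open set, then $U$ is locally $C^{3,\gamma}$ there \cite[Lemma 17.16]{GT01}.
\item[(JCP)] If $U\in C^2(\R^d)$, $\nabla^2U>0$ and $\det\nabla^2U$ is constant, then $U$ is a quadratic polynomial \cite{Jor54,Cal58,Pog72}.
\end{enumerate}

Fix a function $b$ on a neighbourhood $\{\operatorname{dist}(\cdot,\Om)<r_0\}$, with $r_0\ge c$, such that
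\begin{equation}\label{eq:b}
\norm{b}_{C^{2,\alpha}}\le C,\qquad \nabla^2b\ge cI,\qquad b=0\ \text{ and }\ \nabla b=n\ \text{ on }\pd\Om .
\end{equation}
To construct it, let $s$ be the signed distance to $\pd\Om$, negative in $\Om$. For small $r_0$, the function $s+s^2$ has these properties on $\{|s|<r_0\}$. Take its regularized maximum with $\epsilon|x-x_0|^2-r_0/2$, where $x_0\in\Om$ and $\epsilon$ is small. By convexity, $b<0$ in $\Om$.

For a solution $u$, set
\[
A=I+\nabla^2u,\qquad \cL=(A^{-1})^{ij}\pd_i\pd_j,\qquad \cT=\tr A^{-1},\qquad M=\max_{\bOm}\tr A,\qquad \Phi=u+\tfrac12|\nabla u|^2 .
\]
Since $1\le\det A\le C$, we have $M\ge1$ and
\begin{equation}\label{eq:T}
c\le\cT\le dM^{d-1},\qquad \tr A\le C\cT^{d},\qquad \cL b\ge c\cT .
\end{equation}
Write $\pd_V=V^k\pd_k$. We have $\nabla\Phi=A\nabla u$ and, wherever $u$ is $C^3$,
\begin{equation}\label{eq:hessPhi}
\nabla^2\Phi=\pd_{\nabla u}A+A^2-A .
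\end{equation}
Differentiating $\log\det A=\log f$, we obtain the two linear problems used in \cite[\S2.4]{LL26}:
\begin{alignat}{2}
\cL\Phi&=\Delta u+\nabla u\cdot\nabla\log f\quad\text{in }\Om,&\qquad \Phi&=0\quad\text{on }\pd\Om,\label{eq:D}\\
\cL\,\pd_ku&=\pd_k\log f\quad\text{in }\Om,&\qquad \pd_ku+\nabla u\cdot\nabla\pd_ku&=\pd_k\Phi\quad\text{on }\pd\Om.\label{eq:O}
\end{alignat}

\subsection{Uniqueness, gradient bounds and obliqueness}

The first lemma uses only that $1+\sigma_0\le f\le C$.

\begin{lemma}\label{lem:first}
There is at most one solution. It satisfies $|u|+|\nabla u|\le C$ in $\bOm$ and
\begin{equation}\label{eq:kappa}
|\nabla u|\ge c,\qquad \pd_nu>0,\qquad A\nabla u=\kappa n\ \text{ with }\kappa>0\qquad\text{on }\pd\Om .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has a local maximum at $x_0\in\Om$. Then $A\nabla u=0$ at $x_0$, so $\nabla u(x_0)=0$ and
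\[
\Phi(x_0+z)=\Phi(x_0)+\tfrac12(A^2-A)(x_0)[z,z]+o(|z|^2).
\]
This is impossible, because $\det A>1$ forces an eigenvalue of $A$ to exceed $1$. Thus $\Phi\le0$. On $\pd\Om$ it follows that $A\nabla u=\kappa n$ with $\kappa\ge0$, and $\pd_nu=\kappa A^{-1}[n,n]\ge0$.

Choose $\epsilon\ge c$ and $K\le C$ with $\det(I+\epsilon\nabla^2b)<f<\det(I+K\nabla^2b)$. Then $u-\epsilon b$ has no interior maximum. At its maximum point on $\pd\Om$ we have $\pd_nu\ge\epsilon$, and so $u=-|\nabla u|^2/2\le-\epsilon^2/2$. Likewise, $u-Kb$ has its minimum on $\pd\Om$. There $\nabla u$ is normal and $0\le\pd_nu\le K$, so $u\ge-K^2/2$. Hence
\[
Kb-K^2/2\le u\le\epsilon b-\epsilon^2/2\quad\text{in }\bOm .
\]
Since $|\nabla u|^2\le-2u$, with equality on $\pd\Om$, both bounds for $|\nabla u|$ follow. In particular, $\kappa\ne0$, which proves \eqref{eq:kappa}.

The difference $w=u_1-u_2$ of two solutions satisfies a linear elliptic equation without lower-order terms. It therefore attains its maximum at a boundary point, where $\nabla w=\lambda n$ with $\lambda\ge0$. Subtracting the boundary conditions there gives $w=-\frac\lambda2(\pd_nu_1+\pd_nu_2)\le0$. So $u_1\le u_2$, and by symmetry $u_1=u_2$.
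\end{proof}

\begin{lemma}\label{lem:oblique}
If $u\in C^3(\bOm)$ is a solution, then $\pd_nu\ge c$ and $\kappa\le CM^{1-1/d}$ on $\pd\Om$.
\end{lemma}

\begin{proof}
For a small constant $t>0$, put $z(x)=x-t\nabla u(x)$ and $h=b\circ z$. The matrix $P=\nabla z=(1+t)I-tA$ satisfies
\[
PA^{-1}P=(1+t)^2A^{-1}-2t(1+t)I+t^2A\ge A^{-1}-4tI .
\]
By \eqref{eq:O},
\[
\cL h=\tr\bigl(\nabla^2b(z)\,PA^{-1}P\bigr)-t\,\nabla b(z)\cdot\nabla\log f\ge c\cT-Ct .
\]
Fix $t\ge c$ so small that $z$ takes values in the domain of $b$, that $\cL h>0$, and that $\nabla b(z)\cdot n>0$ on $\pd\Om$. Then $h$ attains its maximum at some $x_0\in\pd\Om$, where $\nabla h$ is a nonnegative multiple of $n$. With $z_0=z(x_0)$, we have at this point
\[
0\le\nabla u\cdot\nabla h=(1+t)\,\nabla b(z_0)\cdot\nabla u-t\kappa\,\nabla b(z_0)\cdot n .
\]
Thus $\nabla b(z_0)\cdot(x_0-z_0)\ge0$, and uniform convexity gives
\[
0=b(x_0)\ge b(z_0)+c|x_0-z_0|^2\ge\max h+ct^2 .
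\]
At every boundary point, convexity of $b$ gives $h\ge-t\,\pd_nu$. Hence $\pd_nu\ge ct$.

By \eqref{eq:D} and \eqref{eq:T},
\[
\cL\Phi\le C\tr A\le CM^{1-1/d}\cT\le CM^{1-1/d}\cL b .
\]
The maximum principle yields $\Phi\ge CM^{1-1/d}b$. Both sides vanish on $\pd\Om$, so $\kappa=\pd_n\Phi\le CM^{1-1/d}$.
\end{proof}

\subsection{Second derivative estimates}

\begin{lemma}\label{lem:key}
Let $u\in C^3(\bOm)$ be a solution with $M\ge M_0$, where $M_0$ is a large constant. Let $V\in C^1(\bOm;\R^d)$ satisfy $|V|\le1$ and $|\nabla V|\le C$, and put $w=A[V,V]$.
\begin{enumerate}
\item[(a)] If $V\cdot n=0$ on $\pd\Om$, then $\max_{\pd\Om}w\le CM^{3/4}$.
\item[(b)] If $V$ is constant, then $\max_{\bOm}w\le\max_{\pd\Om}w+CM^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Lambda=M$ in case (a) and $\Lambda=1$ in case (b). In both cases $M|\nabla V|^2\le C\Lambda$. With $\sC=\cof A=fA^{-1}$, define a function and a vector field by
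\[
g=w+\Lambda M^{1/2}b,\qquad W=\sC\bigl(\nabla^3u[V,V,\cdot\,]+\Lambda M^{1/2}\nabla b\bigr)-(\pd_Vf)V .
\]
We estimate $\dv W$, $W\cdot\nabla g$ and $W\cdot n$, and then test $W$ against $(g-t)_+$.

\smallskip
\emph{Step 1: the divergence.} Differentiating $\sC^{ij}A_{jl}=f\delta_{il}$ gives
\[
B^i_{kl}:=\sC^{ij}\,\pd_j\pd_k\pd_lu-\delta_{il}\,\pd_kf=-(\pd_k\sC^{ij})A_{jl}.
\]
By Piola's identity $\pd_i\sC^{ij}=0$, the continuous field $(\pd_k\sC^{ij})_i$ is divergence-free in the sense of distributions. Therefore
\[
\pd_iB^i_{kl}=-\tr(\pd_k\sC\,\pd_lA)=f\tr(A^{-1}\pd_kA\,A^{-1}\pd_lA)-\pd_kf\,\pd_lf/f,
\]
which is a continuous function. Put $S=A^{-1/2}(\pd_VA)A^{-1/2}$ and $Q=A^{1/2}(\nabla V)A^{-1/2}$. In the Hilbert--Schmidt norm, $|Q|^2\le M|\nabla V|^2\cT\le C\Lambda\cT$. Hence
\begin{align*}
\pd_i(V^kV^lB^i_{kl})&=f|S|^2+2f\tr(SQ)-(\pd_Vf)^2/f-\pd_kf\,\pd_l(V^kV^l)\\
&\ge-f|Q|^2-C\ \ge\ -C\Lambda\cT .
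\end{align*}
Now $W=V^kV^lB_{kl}+\Lambda M^{1/2}\sC\nabla b$ and $\dv(\sC\nabla b)=f\cL b\ge c\cT$. For $M_0$ large, it follows that
\begin{equation}\label{eq:div}
\dv W\ge c\Lambda M^{1/2}\cT .
\end{equation}

\emph{Step 2: coercivity.} We have $W=\sC(\nabla g-E)$, where
\[
E=2(\nabla V)^TAV+(\pd_V\log f)AV,\qquad A^{-1}[E,E]\le CM^2|\nabla V|^2\cT+CM\le C\Lambda M\cT .
\]
Since $A^{-1}\ge I/M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:coercive}
W\cdot\nabla g\ge\frac f2A^{-1}[\nabla g,\nabla g]-\frac f2A^{-1}[E,E]\ge\frac{|\nabla g|^2}{2M}-C\Lambda M\cT .
\end{equation}

\emph{Step 3: the boundary.} On $\pd\Om$ we have $g=w$. We claim that
\begin{equation}\label{eq:flux}
(g-t)_+\,W\cdot n\le0\quad\text{on }\pd\Om\text{ for all }t\ge t_0,
\end{equation}
where $t_0=CM^{3/4}$ in case (a) and $t_0=\max_{\pd\Om}w$ in case (b). Case (b) is clear. In case (a), the functions $\Phi$ and $b$ vanish on $\pd\Om$ and $\nabla\Phi=\kappa\nabla b$ there. As $V$ is tangential, $\nabla^2\Phi[V,V]=\kappa\nabla^2b[V,V]$. Moreover, $\sC n=f\nabla u/\kappa$ by \eqref{eq:kappa}. Using \eqref{eq:hessPhi}, $\kappa\le CM$ and $|AV|\ge w$, we find
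\begin{align*}
\frac\kappa f\,W\cdot n&=(\pd_{\nabla u}A)[V,V]+M^{3/2}\pd_nu\\
&=\kappa\nabla^2b[V,V]-|AV|^2+w+M^{3/2}\pd_nu\ \le\ CM^{3/2}-w^2 .
\end{align*}
This proves \eqref{eq:flux}.

\smallskip
\emph{Step 4: the level sets.} For $t\ge t_0$ put $\zeta=(g-t)_+$, so that $0\le\zeta\le M$, and define
\[
y(t)=\int_\Om\zeta\,\cT\,dx,\qquad m(t)=\int_{\{g>t\}}\cT\,dx .
\]
The function $y$ is Lipschitz, $y'=-m$ almost everywhere, and $y\le CM^d$. The field $W$ and its distributional divergence are continuous on $\bOm$. The divergence theorem therefore applies to $\zeta W$, as one sees by dilating and mollifying $W$. By \eqref{eq:div}--\eqref{eq:flux},
\begin{equation}\label{eq:energy}
\frac1{2M}\int_{\{g>t\}}|\nabla g|^2\,dx+c\Lambda M^{1/2}\,y(t)\le C\Lambda M\,m(t).
\end{equation}

Each term on the left gives a differential inequality for $y$. The second term gives $y'\le-cM^{-1/2}y$. At $t_1=t_0+M^{3/4}$ we thus have
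\begin{equation}\label{eq:small}
y(t_1)\le CM^d\exp(-cM^{1/4}).
\end{equation}
The first term, together with $|\{g>t\}|\le Cm$ and $\Lambda\le M$, gives $\norm{\zeta}_{W^{1,1}}\le CM^{3/2}m$. By H\"older's inequality and the Sobolev embedding $W^{1,1}(\Om)\subset L^{d/(d-1)}(\Om)$,
\[
y\le dM^{d-1}\norm{\zeta}_{L^1}\le CM^{d-1}m^{1/d}\norm{\zeta}_{W^{1,1}}\le CM^{d+1}m^{1+1/d}.
\]
Hence $(y^{1/(d+1)})'\le-cM^{-d}$ as long as $y>0$. So $y$ vanishes at $t_1+CM^dy(t_1)^{1/(d+1)}$, and by \eqref{eq:small} this number is at most $t_1+C$. We conclude that
\[
g\le t_0+M^{3/4}+C\quad\text{in }\bOm .
\]
This proves (a) because $w=g$ on $\pd\Om$, and (b) because in that case $w\le g+CM^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:C2}
Every solution $u\in C^3(\bOm)$ satisfies $cI\le A\le CI$.
\end{proposition}

\begin{proof}
Since $\det A\ge1$, it suffices to bound $M$, and we may assume $M\ge M_0$. Let $\tau$ be a unit tangent vector at a point of $\pd\Om$. The field $|\nabla b|^2\tau-(\tau\cdot\nabla b)\nabla b$ is tangent to $\pd\Om$ and equals $\tau$ at that point. Applying Lemma~\ref{lem:key}(a) to a fixed multiple of it gives $A[\tau,\tau]\le CM^{3/4}$. By \eqref{eq:kappa} and Lemma~\ref{lem:oblique}, on $\pd\Om$ we also have
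\[
A[\tau,\nabla u]=0,\qquad A[\nabla u,\nabla u]=\kappa\,\pd_nu\le CM^{1-1/d}.
\]
Since $\pd_nu\ge c$, every unit vector is a combination of a unit tangent vector and $\nabla u$ with bounded coefficients. Thus $A\le CM^\theta I$ on $\pd\Om$, where $\theta=\max(3/4,1-1/d)<1$. Lemma~\ref{lem:key}(b), applied to the coordinate vectors, now gives $M\le CM^\theta$.
\end{proof}

\subsection{Higher regularity}

\begin{proposition}\label{prop:C3}
Let $0<\gamma\le\alpha$. Every solution $u\in C^{2,\gamma}(\bOm)$ belongs to $C^{3,\alpha}(\bOm)$ and satisfies \eqref{eq:static-bounds}.
\end{proposition}

\begin{proof}
\emph{Regularity.} By (S3), $u\in C^3(\Om)$, so \eqref{eq:D} and \eqref{eq:O} hold. Apply (S1) to \eqref{eq:D} to get $\Phi\in C^{2,\gamma}(\bOm)$. Then apply it to \eqref{eq:O}, which is oblique by \eqref{eq:kappa}, to get $\pd_ku\in C^{2,\gamma}(\bOm)$. Now $u\in C^{2,\alpha}(\bOm)$, and the same argument gives $u\in C^{3,\alpha}(\bOm)$. In particular, Lemma~\ref{lem:oblique} and Proposition~\ref{prop:C2} apply. It remains to bound $\norm{u}_{C^{3,\alpha}}$.

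\smallskip
\emph{Rescaling.} Let $x_0\in\bOm$ be a maximum point of $|\nabla^3u|$, and set $1/r=\max(1,|\nabla^3u(x_0)|)$. On $\widetilde\Om=(\Om-x_0)/r$, consider
\[
\widetilde A(z)=A(x_0+rz),\qquad \widetilde\Phi(z)=\frac{\Phi(x_0+rz)}r,\qquad \widetilde u_k(z)=\frac{\pd_ku(x_0+rz)}r .
\]
All three have gradients bounded by $C$. The rescaled equations \eqref{eq:D} and \eqref{eq:O} thus have Lipschitz coefficients and right-hand sides bounded in $C^\alpha$. The boundary conditions become
\[
\widetilde\Phi=0,\qquad \nabla u(x_0+rz)\cdot\nabla\widetilde u_k=\pd_k\widetilde\Phi-\pd_ku(x_0+rz),
\]
and $\nabla u(x_0+rz)$ is bounded in $C^2$ and uniformly oblique. Apply (S2) on every unit ball, after subtracting a constant from the unknown. This bounds first $\nabla\widetilde\Phi$ and then $\nabla\widetilde u_k$ in $C^{1,\alpha}$. Hence
\begin{equation}\label{eq:scaled}
\norm{\widetilde A}_{C^{1,\alpha}(\widetilde\Om)}\le C,
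\end{equation}
and it suffices to prove $r\ge c$.

\smallskip
\emph{Blow-up.} Otherwise $r\to0$ along a sequence of problems with the same constants, and $|\nabla\widetilde A(0)|=1$. Along a subsequence, the closures of the domains $\widetilde\Om$ converge to a set $H\ni0$, which is $\R^d$ or a closed half-space. By \eqref{eq:scaled}, $\widetilde A$ and $\nabla\widetilde A$ converge locally uniformly up to the boundary. The limit of $\widetilde A$ is the Hessian of some $U\in C^3(H)$, with
\[
\nabla^2U\ge cI,\qquad \det\nabla^2U=\text{const},\qquad |\nabla^3U(0)|=1 .
\]
If $H=\R^d$, this contradicts (JCP).

If $H$ is a half-space, we may assume that $\nabla u(x_0+rz)$ converges to a constant vector $\beta$, which is transversal to $\pd H$ by Lemma~\ref{lem:oblique}. By \eqref{eq:kappa}, $\nabla^2U\beta$ is normal to $\pd H$, so $\beta\cdot\nabla U$ is constant on $\pd H$. Subtract a linear function and make an affine change of variables so that $H=\{z_d\ge0\}$ and $\pd_dU=0$ on $\pd H$. The even extension of $U$ is then $C^2$ in $\R^d$, with a positive definite Hessian of constant determinant. It is not quadratic, which again contradicts (JCP).
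\end{proof}

\subsection{Construction of the Static Solution}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Only existence remains. Fix $0<\gamma<\alpha$, and let $\mathcal S$ be the set of $\tilde f\in C^\gamma(\bOm)$ with $\min\tilde f>1$ for which \eqref{eq:static}, with right-hand side $\tilde f$, has a solution in $C^{2,\gamma}(\bOm)$. The polynomial map
\[
u\longmapsto\bigl(\det(I+\nabla^2u),\ (u+\tfrac12|\nabla u|^2)|_{\pd\Om}\bigr)
\]
sends $C^{2,\gamma}(\bOm)$ to $C^\gamma(\bOm)\times C^{1,\gamma}(\pd\Om)$. At such a solution, its derivative is
\begin{equation}\label{eq:linearized}
w\longmapsto\bigl(\tilde f\,\cL w,\ (w+\nabla u\cdot\nabla w)|_{\pd\Om}\bigr),
\end{equation}
which is an isomorphism by Lemma~\ref{lem:first} and (S1). So $\mathcal S$ is open.

By \eqref{eq:b}, the function $b-\frac12$ is a solution with right-hand side $\det(I+\nabla^2b)>1$. This right-hand side is in $C^\alpha(\bOm)$, so it is a limit of smooth functions in $C^\gamma(\bOm)$. Hence $\mathcal S$ contains a smooth function $f_0$. The set of $s\in[0,1]$ with $(1-s)f_0+sf\in\mathcal S$ is nonempty and open. It is closed by Proposition~\ref{prop:C3} and the Arzel\`a--Ascoli theorem. Thus $f\in\mathcal S$.
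\end{proof}

\section{Well-posedness of Dynamical Problems}\label{sec:dynamics}

We work on the fixed domain $\Om_*$; for Theorem~\ref{thm:existence}, take $\Om_*=\Om_0$ and $Y_0=\Id$. Let $\cO$ be the set of pairs
\[
(Y,\xi)\in C^{2,\alpha}(\bOm_*;\R^d)\times C^{1,\alpha}(\bOm_*)
\]
such that $Y$ is an embedding with uniformly convex image and $\xi>J_Y>0$ on $\bOm_*$. This set is open, since embeddedness and positivity of the principal curvatures persist under $C^2$-small perturbations.

For $(Y,\xi)\in\cO$, let $u$ solve \eqref{eq:static} on $\Om=Y(\Om_*)$ with $f=(\xi/J_Y)\circ Y^{-1}$, and define
\[
\cF(Y,\xi)=(\nabla u)\circ Y\in C^{2,\alpha}(\bOm_*;\R^d).
\]
An underline will denote composition with $Y$. We solve \eqref{eq:EMA} in the form
\begin{equation}\label{eq:ODE}
\pd_t^2Y=\delta^{-2}\cF(Y,\xi),\qquad Y|_{t=0}=Y_0,\qquad \pd_tY|_{t=0}=v_0\circ Y_0,
\end{equation}
where $\xi=(\rho_0\circ Y_0)J_{Y_0}$ does not depend on time.

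\subsection{Smoothness of the Force}

\begin{lemma}\label{lem:smooth}
The maps $(Y,\xi)\mapsto\underline\Phi$ and $(Y,\xi)\mapsto\cF$ are of class $C^\infty$ from $\cO$ to $C^{2,\alpha}(\bOm_*)$.
\end{lemma}

\begin{proof}
Under pullback, $\nabla$ becomes $\nabla^Y=(\nabla Y)^{-T}\nabla$. H\"older spaces are Banach algebras, so $\nabla^Y$ depends smoothly on $Y$ as an operator from $C^{k,\alpha}$ to $C^{k-1,\alpha}$, for $k=1,2$. The static problem reads
\[
\det(I+\nabla^Y\nabla^Y\underline u)=\xi/J_Y\quad\text{in }\Om_*,\qquad \underline u+\tfrac12|\nabla^Y\underline u|^2=0\quad\text{on }\pd\Om_* .
\]
This is a smooth equation in $(\underline u,Y,\xi)$ with values in $C^\alpha(\bOm_*)\times C^{1,\alpha}(\pd\Om_*)$. Its derivative in $\underline u\in C^{2,\alpha}$ is the pullback of the isomorphism \eqref{eq:linearized}. By the implicit function theorem and uniqueness, $\underline u\in C^{2,\alpha}$ depends smoothly on $(Y,\xi)$. The same is then true of
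\[
\underline A,\ \underline A^{-1},\ \nabla^Y\log(\xi/J_Y)\in C^\alpha\qquad\text{and}\qquad\nabla^Y\underline u\in C^{1,\alpha}.
\]

The pullback of \eqref{eq:D} is therefore a linear problem for $\underline\Phi$ whose operator and data depend smoothly on $(Y,\xi)$. The operator is invertible by (S1), and inversion of operators is smooth. So $\underline\Phi\in C^{2,\alpha}$ depends smoothly on $(Y,\xi)$, and so does $\nabla^Y\underline\Phi\in C^{1,\alpha}$. The same reasoning now applies to the pullback of \eqref{eq:O}, whose solution is the $k$-th component of $\cF$.
\end{proof}

\subsection{Construction of Solutions}\label{sec:construction}

Choose $\epsilon_0>0$ with $(1+\sigma_0)(1-\epsilon_0)\ge(1+\sigma_0/2)(1+\epsilon_0)$. Next choose $R>0$, depending on $\sigma_0$ and the geometry of $\Om_*$, so small that every $Y$ with $\norm{Y-\Id}_{C^{2,\alpha}}\le R$ is an embedding with $|J_Y-1|\le\epsilon_0$ and uniformly convex image. We also require uniform bounds for the geometry of the image and for $\norm{Y^{-1}}_{C^{2,\alpha}}$. For a constant $N_1$, the set
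\[
\cK=\bigl\{(Y,\xi):\ \norm{Y-\Id}_{C^{2,\alpha}}\le R,\ \ \xi\ge(1+\sigma_0)(1-\epsilon_0),\ \ \norm{\xi}_{C^{1,\alpha}}\le N_1\bigr\}
\]
is closed and convex, and $\xi/J_Y\ge1+\sigma_0/2$ on it. Hence $\cK\subset\cO$, and \eqref{eq:static-bounds} holds uniformly on $\cK$. In particular, $\norm{\cF}_{C^{2,\alpha}}\le C$ there. We fix $N_1$ in terms of $N$ so that $(Y_0,\xi)\in\cK$ for all data satisfying \eqref{eq:family}. From now on, constants may also depend on $N$ and $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take any data satisfying \eqref{eq:family}. By Lemma~\ref{lem:smooth} and the Picard--Lindel\"of theorem, \eqref{eq:ODE} has a unique maximal solution in $\cO$, and it is smooth in time with values in $C^{2,\alpha}$. While $(Y_t,\xi)\in\cK$, we have $\norm{\pd_t^2Y}_{C^{2,\alpha}}\le C$, and so
\[
\norm{Y_t-\Id}_{C^{2,\alpha}}\le R/2+Ct+Ct^2 .
\]
Choose $T_*>0$ with $CT_*+CT_*^2<R/2$. The solution cannot leave $\cK$ before time $T_*$. Nor can its maximal interval end at a time $T\le T_*$. Indeed, the bound on $\pd_t^2Y$ would make $(Y,\pd_tY)$ converge as $t\uparrow T$, with the limiting configuration in $\cK\subset\cO$, and the solution could be continued.

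Let $u_t$ be the static solution associated with $(Y_t,\xi)$, and set
\[
\Om_t=Y_t(\Om_*),\qquad \rho_t=(\xi/J_{Y_t})\circ Y_t^{-1},\qquad v_t=(\pd_tY_t)\circ Y_t^{-1},\qquad q_t=\delta^{-2}u_t .
\]
The continuity equation follows from $\pd_tJ_Y=J_Y\,(\dv v)\circ Y$, and the momentum equation is \eqref{eq:ODE}. The boundary moves with $v$ by construction. The remaining equations and all the stated bounds follow from Theorem~\ref{thm:static} and the definition of $\cK$.
\end{proof}

\subsection{Uniqueness of Solutions and Continuous Dependence on Initial Data}

\subsubsection{The variation of the force}

The next estimate is due to \cite[\S3.3]{LL26}. We derive it from the identity $\nabla\Phi=A\nabla u$.

\begin{lemma}\label{lem:L2}
For $(Y^1,\xi^1),(Y^2,\xi^2)\in\cK$,
\[
\norm{\cF(Y^1,\xi^1)-\cF(Y^2,\xi^2)}_{L^2}\le C\bigl(\norm{Y^1-Y^2}_{L^2}+\norm{\xi^1-\xi^2}_{(H^1)'}\bigr).
\]
\end{lemma}

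\begin{proof}
The segment joining the two points lies in $\cK$. Let a dot denote differentiation along it, which Lemma~\ref{lem:smooth} permits. Put $Z=Y+\cF$. It suffices to show that
\begin{equation}\label{eq:Zdot}
\norm{\dot Z}_{L^2}\le C\bigl(\norm{\dot Y}_{L^2}+\norm{\dot\xi}_{(H^1)'}\bigr).
\end{equation}
By the chain rule,
\begin{equation}\label{eq:Z}
\nabla Z=\underline A\,\nabla Y,\qquad \det\nabla Z=\xi,\qquad \nabla\underline\Phi=(\nabla Z)^T\cF .
\end{equation}
Define $h=\dot{\underline\Phi}-\cF\cdot\dot Z$ and $G=\xi(\nabla Z)^{-1}\dot Z=(\cof\nabla Z)^T\dot Z$. Differentiate the last two identities in \eqref{eq:Z}, and use $\cF=Z-Y$ and Piola's identity. This gives
\[
\dv G=\dot\xi,\qquad \nabla h=(\nabla Y)^T\dot Z-(\nabla Z)^T\dot Y,
\]
and therefore $G\cdot\nabla h=\xi\bigl(\underline A^{-1}[\dot Z,\dot Z]-\dot Z\cdot\dot Y\bigr)$.

Let $n_*$ be the outward unit normal to $\pd\Om_*$. On $\pd\Om_*$ we have $\underline\Phi=0$ along the whole segment, so $h=-\cF\cdot\dot Z$. By \eqref{eq:kappa}, $\nabla\underline\Phi=\mu n_*$ there, with $0<\mu\le C$. Thus $\cF=\mu(\nabla Z)^{-T}n_*$ and $G\cdot n_*=-\xi h/\mu$. The divergence theorem for $hG$ yields
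\[
\int_{\Om_*}\xi\,\underline A^{-1}[\dot Z,\dot Z]+\int_{\pd\Om_*}\frac{\xi h^2}{\mu}=\int_{\Om_*}\xi\,\dot Z\cdot\dot Y-\int_{\Om_*}h\,\dot\xi .
\]
Write $D=\norm{\dot Z}_{L^2}+\norm{h}_{L^2(\pd\Om_*)}$. The left side is at least $cD^2$. The formula for $\nabla h$ and Poincar\'e's inequality with boundary term give $\norm{h}_{H^1}\le C(D+\norm{\dot Y}_{L^2})$. Hence
\[
D^2\le CD\norm{\dot Y}_{L^2}+C\bigl(D+\norm{\dot Y}_{L^2}\bigr)\norm{\dot\xi}_{(H^1)'},
\]
which implies \eqref{eq:Zdot}.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
(i) Take $\Om_*=\Om_0$ and a solution in the stated class. The continuity equation gives $(\rho_t\circ X_t)J_{X_t}=\rho_0$, so $(X_t,\rho_0)\in\cO$. Static uniqueness gives $\delta^2(\nabla q_t)\circ X_t=\cF(X_t,\rho_0)$. By the momentum equation,
\[
X_t=\Id+tv_0+\delta^{-2}\int_0^t(t-s)\,\cF(X_s,\rho_0)\,ds
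\]
pointwise on $\bOm_0$. The integrand is continuous with values in $C^{2,\alpha}$, so $X$ solves \eqref{eq:ODE} in that space. Thus $X$ is uniquely determined, and with it $\rho$, $v$ and $q$.

(ii) The common lifespan was obtained in \S\ref{sec:construction}, and both solutions stay in $\cK$. Since $v\circ Y=\pd_tY$, equation \eqref{eq:ODE} and Lemma~\ref{lem:L2} give
\[
\cE'\le C\cE+C\norm{\xi^1-\xi^2}_{(H^1)'}\sqrt{\cE}.
\]
Gronwall's inequality for $\sqrt{\cE+\epsilon}$, followed by $\epsilon\downarrow0$, proves \eqref{eq:stability}.

(iii) The hypothesis implies that $(Y_0,v_0\circ Y_0,\xi)$ converges in $C^{2,\alpha}\times C^{2,\alpha}\times C^{1,\alpha}$. Solutions of a locally Lipschitz differential equation in a Banach space depend continuously on initial values and parameters, uniformly on compact intervals of existence. So $Y$ and $v\circ Y=\pd_tY$ converge in $C([0,T_*];C^{2,\alpha})$. The other assertions follow from $\rho\circ Y=\xi/J_Y$, $(\nabla q)\circ Y=\delta^{-2}\cF(Y,\xi)$ and Lemma~\ref{lem:smooth}.
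\end{proof}

\end{document}
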